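# Exact Conditions for Fast Stabilization by Switching Quantum Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which quantum states, pure or mixed, can be prepared exponentially fast from every initial condition by open-loop switching among finitely many Lindblad generators. The criterion is necessary and sufficient, and can be checked in polynomial time. The generators need not fix the target, and no convex combination of them needs to be stabilizing. If the criterion fails, the worst-case error of every control is non-integrable in time, although it may decay as $1/t$. For a target state or subspace that is invariant under all generators, almost every cyclic law with $O(N)$ rounds per period is stabilizing whenever any law is. Here $N$ is the Hilbert space dimension, and the linear order is optimal. Without a requirement on the speed, a single generator that does not fix the target makes preparability undecidable.

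## I. INTRODUCTION

Preparing a quantum state from an unknown initial condition requires dissipation. Often the available resources are a few Markovian evolutions that can be activated one at a time, none of which suffices alone. One then wants to know whether some schedule reaches the target, and how fast.

Scaramuzza and Ticozzi [1] gave a sufficient condition by adapting averaging methods for switched linear systems [2]. They assume that (i) every generator leaves the target invariant, and (ii) some convex combination of the generators is stabilizing. Sufficiently fast cyclic switching is then stabilizing too.

Later work relaxed these assumptions by using measurement feedback and Lyapunov-type sufficient conditions [3, 4]. In open loop, Wang and Liu [5] certify robust finite sequences starting from a stabilizing static generator. They also show that without (i) there may be no finite sequence that fixes the target. For a *given* time-dependent generator, Yoshida and Hamazaki [6] characterize relaxation when the noise operators are Hermitian and the driving is recurrent, and Menczel and Brandner [7] give sufficient conditions for periodic driving. Related classical results concern systems with a common non-strict quadratic Lyapunov function [8] and switched affine systems [9, 10].

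In this paper we remove both assumptions and obtain an exact criterion (Theorem 2). It involves only those convex combinations of the generators that fix the target. For sufficiency, we first solve the case of invariant targets, with periodic laws whose dwell times can be arbitrarily long (Theorem 1). For necessity, we show that when the criterion fails, a control with integrable error would be asymptotically equivalent to a Lindblad evolution that cannot forget its initial state. The requirement on the speed is essential: without it, no algorithm decides whether the target can be prepared (Theorem 3).

Section II formulates the problem and the criterion. Section III treats invariant targets, and Section IV arbitrary generators. Section V concerns slow convergence. The examples in Section VI violate (i) and (ii), and show that the length of our periodic laws has optimal order in $N$.

## II. SWITCHED LINDBLAD DYNAMICS

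### A. Preliminaries: generators and invariant subspaces

Let $\mathcal H=\mathbb C^N$. We are given $m$ Lindblad generators

$$
\mathcal L_j(X)=G_jX+XG_j^\dagger+\sum_kL_{jk}XL_{jk}^\dagger,\qquad G_j=-iH_j-\tfrac12\sum_kL_{jk}^\dagger L_{jk},
$$

with Hamiltonians $H_j$ and noise operators $L_{jk}$. For $\beta\in\mathbb R^m$ we write $\mathcal L_\beta=\sum_j\beta_j\mathcal L_j$, and similarly $G_\beta$ and $H_\beta$.

The symbol $\|\cdot\|$ denotes the trace norm on Hermitian operators, and also the induced norm on maps between them. Completely positive trace-preserving (CPTP) maps have norm one. A dagger on a map denotes its Heisenberg-picture adjoint.

A subspace $V$ is *invariant* for a generator if states supported in $V$ remain supported in $V$. We recall a standard fact [11].

**Lemma 1.** *A subspace $V$ is invariant for a Lindblad generator $\mathcal L$ if and only if $GV\subseteq V$ and $L_kV\subseteq V$ for all $k$. The Hamiltonian and noise operators of the restricted generator are then the compressions of $H$ and $L_k$ to $V$. The support of any steady state is invariant.*

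**Proof.** Let $Q$ project onto $V^\perp$, and let $\sigma$ be a state with support $V$. If $V$ is invariant, or if $\sigma$ is steady, then $Q\mathcal L(\sigma)=0$. Hence $\sum_kQL_k\sigma L_k^\dagger Q=0$, so $L_kV\subseteq V$. Now $Q\mathcal L(\sigma)=QG\sigma$, which gives $GV\subseteq V$. The converse and the form of the restriction follow by substitution. ∎

### B. Controls and the preparation task

Let $\Delta\subset\mathbb R^m$ be the probability simplex, with vertices $e_1,\dots,e_m$. A *control* is a measurable function $\alpha:[0,\infty)\to\Delta$. A *switching law* is a control that takes values in the vertices and has finitely many discontinuities in each bounded interval. The propagator $\mathcal E_{t,s}$ of $\dot\rho=\mathcal L_{\alpha(t)}(\rho)$ is CPTP, and is invertible as a linear map.

For a target state $\bar\rho$, set $\mathcal R(X)=\operatorname{Tr}(X)\bar\rho$. The worst-case error over initial states $\tau$ is

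$$
\varepsilon(t)=\max_\tau\|\mathcal E_{t,0}(\tau)-\bar\rho\|=\|\mathcal E_{t,0}-\mathcal R\|.
$$

A control *prepares* $\bar\rho$ if $\varepsilon(t)\to0$. Since $\mathcal E_{s,0}^{-1}$ preserves the trace, we then have

$$
\lim_{t\to\infty}\mathcal E_{t,s}=\mathcal R\,\mathcal E_{s,0}^{-1}=\mathcal R\qquad\text{for every }s. \tag{1}
$$

If all generators fix $\bar\rho$, preparation is the same as global asymptotic stability (GAS) in the sense of [1]. An invariant subspace is GAS if every trajectory approaches the set of states supported in it.

**Problem 1.** *Given $\mathcal L_1,\dots,\mathcal L_m$ and $\bar\rho$, decide whether some switching law achieves $\varepsilon(t)\le Ce^{-\lambda t}$ with $\lambda>0$, and construct one if so.*

### C. The criterion

Let $\mathcal H_S$ be the support of $\bar\rho$, with dimension $d$ and projector $\Pi$. Write $X^S$ for the compression of $X$ to $\mathcal H_S$. Define

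$$
F=\{\alpha\in\Delta:\mathcal L_\alpha(\bar\rho)=0\},\qquad J=\{j:\alpha_j>0\text{ for some }\alpha\in F\},\qquad U=\operatorname{span}F .
$$

If $F\neq\emptyset$, convexity gives a point of $F$ that is positive on all of $J$. Perturbing and renormalizing this point shows that

$$
U=\{\beta\in\mathbb R^J:\mathcal L_\beta(\bar\rho)=0\}, \tag{2}
$$

where $\mathbb R^J$ denotes the vectors vanishing outside $J$. By Lemma 1, $\mathcal H_S$ is invariant under every $L_{jk}$ with $j\in J$ and every $G_\beta$ with $\beta\in U$.

Let $\mathfrak A$ be the smallest unital $*$-algebra on $\mathcal H_S$ that contains the $L_{jk}^S$ with $j\in J$ and is closed under $X\mapsto[H_\beta^S,X]$ for all $\beta\in U$. The criterion consists of three conditions.

* **(C0)** $F\ne\emptyset$.
* **(C1)** No nonzero subspace of $\mathcal H_S^\perp$ is invariant under all $L_{jk}$ with $j\in J$ and all $G_\beta$ with $\beta\in U$.
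* **(C2)** $\mathfrak A$ is the full algebra $\mathfrak B(\mathcal H_S)$.

For pure targets (C2) is automatic. For a single generator, (C1) is the known attractivity condition for subspaces [11], and (C2) says that the decoherence-free algebra on $\mathcal H_S$ is trivial [12].

The next lemma describes what happens when the criterion fails. After Hamiltonian corrections that cancel on $U$, all generators indexed by $J$ share an obstruction to convergence.

**Lemma 2.** *Suppose that (C0) holds and that (C1) or (C2) fails. Then there are Hermitian operators $K_j$, $j\in J$, such that:*

1. *$K_\beta:=\sum_{j\in J}\beta_jK_j=0$ for all $\beta\in U$;*
2. *with $\widetilde{\mathcal L}_j=\mathcal L_j+i[K_j,\cdot\,]$, every propagator $\widetilde{\mathcal E}_{t,s}$ generated by $\sum_{j\in J}a_j(t)\widetilde{\mathcal L}_j$, with measurable $0\le a_j\le1$, satisfies $\|\widetilde{\mathcal E}_{t,s}-\mathcal R\|\ge1$.*

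**Proof.** Let $V$ be any subspace invariant under the operators listed in (C1), and let $P$ be its projector. Put

$$
C_j=(I-P)G_jP,\qquad K_j^V=iC_j-iC_j^\dagger .
$$

Then $K^V_\beta=0$ for $\beta\in U$. Replacing $H_j$ by $H_j-K_j^V$ replaces $G_j$ by $G_j+iK_j^V$, and $(I-P)(G_j+iK_j^V)P=0$. Thus $V$ is invariant for each corrected generator. The compression of $H_j$ to $V$ is unchanged.

If (C1) fails, take $K_j=K_j^V$ for a subspace $V$ that violates it. States supported in $V$ then stay at distance $2$ from $\bar\rho$.

Suppose instead that (C2) fails. Let $\mathfrak n$ be the real space of Hermitian $X$ on $\mathcal H_S$ with $[X,\mathfrak A]\subseteq\mathfrak A$. Let $K_j'$ be the component of $H_j^S$ that is Hilbert–Schmidt orthogonal to $\mathfrak n$, extended by zero to $\mathcal H$. For $\beta\in U$ we have $H_\beta^S\in\mathfrak n$, so $K'_\beta=0$. Set $K_j=K_j^{\mathcal H_S}+K_j'$.

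Each $\widetilde{\mathcal L}_j$ now leaves $\mathcal H_S$ invariant, and its restricted Hamiltonian $\widetilde H_j^S$ lies in $\mathfrak n$. By the Jacobi identity, $[\widetilde H_j^S,\cdot\,]$ also preserves the commutant $\mathfrak A'$. Elements of $\mathfrak A'$ commute with the restricted noise operators and their adjoints. The restricted Heisenberg generator therefore acts on $\mathfrak A'$ as $i[\widetilde H_j^S,\cdot\,]$, and the restricted Heisenberg propagator acts there by unitary conjugation.

By the double commutant theorem, $\mathfrak A'$ contains an observable with spectrum $\{-1,1\}$. Its evolved version has the same spectrum. So there are two initial states whose images under $\widetilde{\mathcal E}_{t,s}$ are at distance $2$, and one of these images is at distance at least $1$ from $\bar\rho$. ∎

## III. THE REFERENCE CASE: INVARIANT TARGETS

In this section every generator leaves the target invariant. The target is either a state $\bar\rho$ or a subspace $\mathcal H_S$ of dimension $d$. In both cases we take $J=\{1,\dots,m\}$ and $U=\mathbb R^m$.

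### A. Cyclic laws with generic dwell times

A *round* with dwell times $\mathbf t=(t_1,\dots,t_m)\in(0,\infty)^m$ is the map

$$
\Phi_{\mathbf t}=e^{t_m\mathcal L_m}\cdots e^{t_1\mathcal L_1}.
$$

An *$r$-round cyclic law* periodically repeats $r$ rounds with dwell times $\mathbf t_1,\dots,\mathbf t_r$. Its period map is $\Phi=\Phi_{\mathbf t_r}\cdots\Phi_{\mathbf t_1}$. A *word* is any finite product of maps $e^{t\mathcal L_j}$ with $t\ge0$.

The following lemma shows that, generically, once an additional round brings no progress, no later round does.

**Lemma 3.** *For $r\geq0$, let $Z_r(\mathbf t_1,\dots,\mathbf t_r)$ be the kernel of a matrix of fixed size that depends real-analytically on its arguments. Suppose that, for a map $f$ independent of $r$,*

$$
Z_{r+1}(\mathbf t_1,\dots,\mathbf t_{r+1})=f\big(\mathbf t_1,Z_r(\mathbf t_2,\dots,\mathbf t_{r+1})\big)\subseteq Z_r(\mathbf t_1,\dots,\mathbf t_r). \tag{3}
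$$

*Then there is $r_0\ge0$ such that, for each $r\ge r_0$ and almost all dwell times,*

$$
Z_0\supsetneq Z_1\supsetneq\dots\supsetneq Z_{r_0}=\dots=Z_r .
$$

**Proof.** An analytic minor that is not identically zero vanishes only on a null set. Hence $\dim Z_r$ equals a constant $z_r$ almost everywhere. The sequence $z_r$ is nonincreasing. Let $r_0$ be the first index with $z_{r_0+1}=z_{r_0}$, so that $Z_{r_0+1}=Z_{r_0}$ almost everywhere.

If $Z_{r+1}=Z_r$ almost everywhere, evaluate this identity at $(\mathbf t_2,\dots,\mathbf t_{r+2})$ and apply $f(\mathbf t_1,\cdot)$. This gives $Z_{r+2}=Z_{r+1}$ almost everywhere, and induction completes the proof. ∎

By Fubini's theorem, we can fix $\mathbf t_1,\dots,\mathbf t_{r_0}$ so that $\dim Z_{r_0}=z_{r_0}$, and so that $Z_{r_0+p}=Z_{r_0}$ for every $p$ and almost every continuation by $p$ rounds. We call this a *typical prefix*. Every word is a product of rounds with some dwell times set to zero, and is therefore a limit of such continuations.

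### B. Convergence to the target subspace

**Proposition 1.** *Assume (C1), and let $r\ge\max\{1,N-d\}$. For almost every $r$-round cyclic law there is $\eta>0$ such that, for all states $\tau$ and all $n\geq1$,*

$$
\operatorname{Tr}[(I-\Pi)\Phi^n(\tau)]\le(1-\eta)^n .
$$

**Proof.** Put $Q=I-\Pi$. For any word $W$ we have $0\le W^\dagger(Q)\le I$, and invariance gives $\Pi W^\dagger(Q)\Pi=0$. Hence

$$
W^\dagger(Q)=QW^\dagger(Q)Q\le Q,\qquad W^\dagger(\Pi)\ge\Pi . \tag{4}
$$

Define $Z_r=\ker\Phi_{\mathbf t_1}^\dagger\cdots\Phi_{\mathbf t_r}^\dagger(\Pi)$. The inclusion in (3) follows from (4). The recursion holds because, for $Y\ge0$,

$$
\ker\Phi_{\mathbf t}^\dagger(Y)=\{\psi:\operatorname{supp}\Phi_{\mathbf t}(|\psi\rangle\langle\psi|)\subseteq\ker Y\}.
$$

Since $Z_0=\mathcal H_S^\perp$, Lemma 3 applies with $r_0\le N-d$.

Suppose $z_{r_0}>0$. Choose a typical prefix and a unit vector $\psi\in Z_{r_0}$, and let $\sigma=\Phi_{\mathbf t_{r_0}}\cdots\Phi_{\mathbf t_1}(|\psi\rangle\langle\psi|)$. By continuity, $\operatorname{Tr}[\Pi W(\sigma)]=0$ for every word $W$. The supports of all the states $W(\sigma)$ thus span a nonzero subspace $V\subseteq\mathcal H_S^\perp$.

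Any state supported in $V$ is bounded above by a finite positive combination of the $W(\sigma)$. It follows that $V$ is invariant for every generator. By Lemma 1, this contradicts (C1).

Therefore $\Phi^\dagger(\Pi)\ge\eta I$ for some $\eta>0$, for almost all dwell times. By (4), $\Phi^\dagger(Q)\le(1-\eta)Q$, and the claim follows by iteration. ∎

### C. Mixing within the support

**Proposition 2.** *Suppose that all generators fix $\bar\rho$ and that (C2) holds. Let $r\ge\max\{1,2d-2\}$. For almost every $r$-round cyclic law, $\Phi^n(\tau)\to\bar\rho$ for all states $\tau$ supported in $\mathcal H_S$.*

**Proof.** Restrict all maps and operators to $\mathcal H_S$, where $\bar\rho>0$. Consider the Hilbert-space norm

$$
|X|^2=\operatorname{Tr}[\bar\rho(X^\dagger X+XX^\dagger)].
$$

If $\Psi$ is the adjoint of a word, the Kadison–Schwarz inequality gives $|\Psi(X)|\le|X|$. Equality holds exactly when

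$$
\Psi(X^\dagger X)=\Psi(X)^\dagger\Psi(X),\qquad\Psi(XX^\dagger)=\Psi(X)\Psi(X)^\dagger. \tag{5}
$$

The operators satisfying (5) form the multiplicative domain $\mathfrak M(\Psi)$, which is a unital $*$-algebra [13]. It equals $\ker(\mathrm{id}-\Psi^*\Psi)$, where $\Psi^*$ is the adjoint with respect to $|\cdot|$.

Write $\Psi_{\mathbf t}=\Phi_{\mathbf t}^\dagger$ and $Z_r=\mathfrak M(\Psi_{\mathbf t_r}\cdots\Psi_{\mathbf t_1})$. A product of contractions preserves the norm of a vector exactly when each successive factor does. So (3) holds with

$$
f(\mathbf t,Z)=\{X\in\mathfrak M(\Psi_{\mathbf t}):\Psi_{\mathbf t}(X)\in Z\}.
$$

A strictly decreasing chain of unital $*$-subalgebras of the $d\times d$ matrices has at most $2d-1$ members. This is Lemma 3.5 of Jaques and Rahaman [14], who apply it to powers of a single channel. Lemma 3 therefore applies with $r_0\le2d-2$.

For a typical prefix, continuity shows that the injective map $\Psi_{\mathbf t_{r_0}}\cdots\Psi_{\mathbf t_1}$ sends $Z_{r_0}$ into the $*$-algebra

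$$
\mathfrak N=\bigcap_{W\text{ a word}}\mathfrak M(W^\dagger).
$$

We claim that $\mathfrak N=\mathbb CI$. By the norm characterization, $\mathfrak N$ is invariant under each $e^{t\mathcal L_j^\dagger}$, and hence under $\mathcal L_j^\dagger$. For $X\in\mathfrak N$, differentiating (5) with $\Psi=e^{t\mathcal L_j^\dagger}$ at $t=0$ gives

$$
0=\mathcal L_j^\dagger(X^\dagger X)-\mathcal L_j^\dagger(X^\dagger)X-X^\dagger\mathcal L_j^\dagger(X)=\sum_k[L_{jk},X]^\dagger[L_{jk},X].
$$

The commutant $\mathfrak N'$ thus contains the noise operators and their adjoints. Consequently $i[H_j,X]=\mathcal L_j^\dagger(X)\in\mathfrak N$, and by the Jacobi identity $\mathfrak N'$ is closed under every $[H_j,\cdot\,]$. So $\mathfrak N'\supseteq\mathfrak A=\mathfrak B(\mathcal H_S)$, which proves the claim.

We conclude that $Z_r=\mathbb CI$ almost everywhere. Reversing the order of $\mathbf t_1,\dots,\mathbf t_r$ preserves null sets, so $\mathfrak M(\Phi^\dagger)=\mathbb CI$ almost everywhere. Then $\Phi^\dagger$ is a strict contraction on its invariant subspace $\{X:\operatorname{Tr}(\bar\rho X)=0\}$. Hence $(\Phi^\dagger)^n(X)\to\operatorname{Tr}(\bar\rho X)I$ for all $X$. ∎

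### D. Stabilization of states and subspaces

**Theorem 1.**

1. *A common invariant subspace can be made GAS by some control if and only if (C1) holds. In that case, for every $r\ge\max\{1,N-d\}$, almost every $r$-round cyclic law stabilizes it exponentially.*
2. *A common steady state can be made GAS by some control if and only if (C1) and (C2) hold. In that case, for every $r\ge\max\{1,N-d,2d-2\}$, almost every $r$-round cyclic law stabilizes it exponentially.*

**Proof.** Necessity in part 1 follows from Lemma 1. In part 2 it follows from Lemma 2, because $U=\mathbb R^m$ forces every $K_j$ to vanish.

For sufficiency we use the gentle measurement lemma: a state with weight at most $\delta<1$ outside $\mathcal H_S$ is within $2\sqrt\delta$ of a state supported in $\mathcal H_S$. By (4), this weight is nonincreasing in time. Proposition 1 thus proves part 1.

In part 2, choose dwell times for which both propositions apply. For large $n$, the state $\Phi^n(\tau)$ is arbitrarily close to a state $\sigma$ supported in $\mathcal H_S$. Further iteration does not increase their distance, and $\Phi^l(\sigma)\to\bar\rho$. Hence $\Phi^n\to\mathcal R$. Since $\Phi^n-\mathcal R=(\Phi-\mathcal R)^n$, the convergence is exponential. Finally, $\varepsilon(t)$ is nonincreasing because $\bar\rho$ is fixed, which controls the times within each period. ∎

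In particular, the dwell times may be drawn once, independently and uniformly, from any prescribed interval of positive numbers. With probability one, the resulting periodic law is stabilizing if any law is.

## IV. SWITCHING WITHOUT INVARIANCE

We now make no assumption on the generators.

**Theorem 2.** *For any Lindblad generators $\mathcal L_1,\dots,\mathcal L_m$ and any state $\bar\rho$, the following are equivalent:*

* *(a) Conditions (C0), (C1) and (C2) hold.*
* *(b) Some switching law achieves $\varepsilon(t)\le Ce^{-\lambda t}$ with $\lambda>0$.*
* *(c) Some measurable control achieves $\int_0^\infty\varepsilon(t)\,dt<\infty$.*

*If the entries of $H_j$, $L_{jk}$ and $\bar\rho$ have rational real and imaginary parts, these properties can be decided in polynomial time.*

Clearly (b) implies (c). The other two implications are proved below, and the algorithm is given in the Appendix.

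### A. Construction of the switching law

**Proof that (a) implies (b).** Choose a basis $\beta^1,\dots,\beta^q$ of $U$ consisting of points of $F$. Each $\mathcal L_{\beta^i}$ is a Lindblad generator that fixes $\bar\rho$. The supports of the $\beta^i$ cover $J$, so the noise operators of this family are, up to positive factors, the $L_{jk}$ with $j\in J$. The family therefore satisfies the conditions of Theorem 1, part 2.

Taking a multiple of the period if necessary, we obtain a piecewise constant, $T$-periodic control $\gamma(t)\in F$. Its propagator $\mathcal P_{t,s}$ fixes $\bar\rho$ and satisfies $\|\mathcal P_{T,0}-\mathcal R\|\le\frac12$.

We implement $\gamma$ by cyclic averaging as in [1, 2], on increasingly fine grids. In $[nT,(n+1)T]$, divide each interval on which $\gamma$ is constant into $4^n$ equal cells. In a cell of length $h$, activate $\mathcal L_1,\dots,\mathcal L_m$ for times $h\gamma_1,\dots,h\gamma_m$. This defines a switching law.

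Let $c=\max_j\|\mathcal L_j\|$. Over a time $u$, any propagator differs from the identity by at most $cu$. Inserting this bound in the integral equation shows that, over one cell, both $\mathcal E$ and $\mathcal P$ are within $c^2h^2/2$ of $\mathrm{id}+h\mathcal L_\gamma$.

Errors add at most linearly under composition of CPTP maps, and $h\le T4^{-n}$. Allowing for one incomplete cell, we get

$$
\|\mathcal E_{t,nT}-\mathcal P_{t,nT}\|\le\kappa4^{-n}\quad\text{for }nT\le t\le(n+1)T,\qquad\kappa=c^2T^2+2cT .
$$

It follows that

$$
\varepsilon((n+1)T)\le\tfrac12\varepsilon(nT)+\kappa4^{-n}.
$$

Since $\varepsilon(0)\le2$, we obtain $\varepsilon(nT)\le(2+4\kappa)2^{-n}$. Because $\mathcal P_{t,nT}$ is a contraction that fixes $\bar\rho$, we have $\varepsilon(t)\le(2+5\kappa)2^{-n}$ throughout $[nT,(n+1)T]$. ∎

### B. Necessity of the criterion

**Proof that (c) implies (a).** The function $\varepsilon$ is Lipschitz and integrable, so it tends to zero. Put $x(t)=\mathcal E_{t,0}(\bar\rho)-\bar\rho$, and define the linear map $b(\beta)=\mathcal L_\beta(\bar\rho)$. Then $x$ is integrable, tends to zero, and satisfies

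$$
b(\alpha(t))=\dot x(t)-\mathcal L_{\alpha(t)}(x(t))\quad\text{almost everywhere}. \tag{6}
$$

*Step 1: generators outside $J$ act for a finite total time.* Let $j\notin J$. Then $-b(e_j)$ is not in the cone generated by $b(e_1),\dots,b(e_m)$. Otherwise $b$ would vanish on a nonnegative vector with positive $j$-th entry, and normalizing that vector would put $j$ in $J$.

By Farkas' lemma, there is a linear functional $\varphi$ with $\varphi(b(e_i))\ge0$ for all $i$ and $\varphi(b(e_j))>0$. Thus

$$
\varphi(b(e_j))\int_0^t\alpha_j(u)\,du\le\varphi\Big(\int_0^tb(\alpha(u))\,du\Big).
$$

By (6), the right side is bounded in $t$, so $\alpha_j$ is integrable. Since $\sum_j\alpha_j=1$, this cannot hold for every $j$. Hence $J\ne\emptyset$, which proves (C0).

*Step 2: comparison with an obstructed evolution.* Suppose that (C1) or (C2) fails, and take $K_j$ and $\widetilde{\mathcal L}_j$ from Lemma 2. Write $\alpha=\alpha'+\alpha''$, with $\alpha'$ supported in $J$ and $\alpha''$ outside $J$. Let $\widetilde{\mathcal E}$ be the CPTP propagator generated by $\widetilde{\mathcal L}_{\alpha'(t)}$.

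By (2), the map $\beta\mapsto K_\beta$ on $\mathbb R^J$ vanishes wherever $b$ does. There is therefore a linear map $\Lambda$, from Hermitian operators to superoperators, such that

$$
\Lambda(b(\beta))=-i[K_\beta,\cdot\,]\qquad\text{for all }\beta\in\mathbb R^J .
$$

Using (6), we find

$$
\mathcal L_\alpha-\widetilde{\mathcal L}_{\alpha'}=\mathcal L_{\alpha''}+\Lambda(b(\alpha'))=\dot{\mathcal A}+\mathcal B,
$$

where

$$
\mathcal A=\Lambda(x),\qquad\mathcal B=\mathcal L_{\alpha''}-\Lambda(b(\alpha''))-\Lambda(\mathcal L_\alpha(x)).
$$

Both $\mathcal A$ and $\mathcal B$ are integrable, and $\mathcal A(t)\to0$.

*Step 3: the two evolutions agree asymptotically.* Duhamel's formula and an integration by parts give

$$
\begin{aligned}
\mathcal E_{t,s}-\widetilde{\mathcal E}_{t,s}
&=\int_s^t\mathcal E_{t,u}(\dot{\mathcal A}+\mathcal B)\widetilde{\mathcal E}_{u,s}\,du\\
&=\mathcal A(t)\widetilde{\mathcal E}_{t,s}-\mathcal E_{t,s}\mathcal A(s)
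+\int_s^t\mathcal E_{t,u}\big(\mathcal L_\alpha\mathcal A-\mathcal A\widetilde{\mathcal L}_{\alpha'}+\mathcal B\big)\widetilde{\mathcal E}_{u,s}\,du .
\end{aligned}
$$

Let $c'$ bound the norms of all $\mathcal L_j$ and $\widetilde{\mathcal L}_j$. Both propagators have norm one, so

$$
\sup_{t\ge s}\|\mathcal E_{t,s}-\widetilde{\mathcal E}_{t,s}\|\le2\sup_{u\ge s}\|\mathcal A(u)\|+\int_s^\infty\big(2c'\|\mathcal A\|+\|\mathcal B\|\big)\,du .
$$

Fix $s$ so large that the right side is less than $1/2$. Lemma 2 then gives $\|\mathcal E_{t,s}-\mathcal R\|>1/2$ for all $t\ge s$. This contradicts (1). ∎

### C. When a minimal dwell time is possible

The law of Section IV A switches faster and faster. As for switched affine systems [10], this cannot be avoided when generators that move the target are needed.

**Corollary 1.** *A state $\bar\rho$ can be prepared with dwell times bounded away from zero if and only if the generators that fix $\bar\rho$ form a nonempty family that satisfies (C1) and (C2) on its own.*

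**Proof.** Sufficiency is Theorem 1. Conversely, suppose that a law with minimal dwell time $\delta$ prepares $\bar\rho$. If $\mathcal L_j$ is active at arbitrarily late times, passing to the limit along the corresponding intervals gives $e^{u\mathcal L_j}(\bar\rho)=\bar\rho$ for $0\le u\le\delta$. Hence, after some time, only generators that fix $\bar\rho$ are used. Now apply (1) and Theorem 1. ∎

## V. SLOW CONVERGENCE

For invariant targets, Theorem 1 shows that preparation can always be made exponential when it is possible at all. This fails without invariance, even for classical dynamics.

Given a column-stochastic matrix $P$, let $\mathcal L[P]$ be the generator with no Hamiltonian and with noise operators $\sqrt{P_{yx}}\,|y\rangle\langle x|$. Under it, populations obey $\dot p=(P-I)p$ and all coherences decay as $e^{-t}$. We specify $P$ by its transitions. Points for which no transition is listed stay fixed.

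### A. Sharpness of the integrability condition

**Proposition 3.** *There are two generators on $\mathbb C^3$ and a pure target for which (C1) fails, but some switching law achieves $\varepsilon(t)=O(1/t)$.*

**Proof.** Let $P_1$ send $1\to0$, and let $P_2$ send $0\to1$ and $2\to0$. For $\bar\rho=|0\rangle\langle0|$ we have $F=\{e_1\}$, and the span of $|2\rangle$ violates (C1).

At stage $n\geq1$, apply $\mathcal L[P_2]$ for time $1/n$ and then $\mathcal L[P_1]$ for time $1$. This stage ends at a time between $n$ and $2n$, with populations satisfying

$$
p_2^{(n)}\le e^{-(1+1/2+\dots+1/n)}\le\frac1n,\qquad p_1^{(n)}\le e^{-1}\Big(p_1^{(n-1)}+\frac1n\Big).
$$

Induction gives $p_1^{(n)}\le2/n$. During the next stage, $p_1+p_2$ increases by at most $1/(n+1)$. ∎

Thus, by Theorem 2, an achievable error $O(t^{-a})$ guarantees exponential preparability when $a>1$, and by Proposition 3 it does not when $a=1$.

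### B. Undecidability

A probabilistic automaton consists of a finite state set $A$, an initial state $q_0$, an accepting set $A_+\subseteq A$, and finitely many rational stochastic matrices $M_a$. Its *value* is the supremum, over finite products of the $M_a$, of the probability of moving from $q_0$ into $A_+$. Gimbert and Oualhadj [15] proved that it is undecidable whether the value equals $1$.

**Theorem 3.** *Given rational Lindblad generators and a pure target, it is undecidable whether some switching law prepares the target. This holds even if all generators but one fix the target.*

**Proof.** Given an automaton, use the basis $A\sqcup A'\sqcup\{0,z\}$, where $A'$ is a copy of $A$. The target is $|0\rangle\langle0|$. Take the generators $\mathcal L[P]$ for the following stochastic matrices:

* $P_a$, one for each $M_a$, sends $q\in A$ to the copy in $A'$ of $\tilde q\in A$ with probability $(M_a)_{\tilde qq}$.
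* $P_{\rm back}$ sends each point of $A'$ to its original in $A$.
* $P_{\rm end}$ sends $A_+$ to $0$, and the rest of $A\cup A'$ to $z$.
* $P_*$ sends $0$ to $q_0$, and every other point to $0$.

The noise operators can be chosen rational, since a rate $u/v$ is realized by $uv$ copies of $v^{-1}|y\rangle\langle x|$.

Call the first three kinds of matrices *ordinary*. They fix $0$ and $z$. They are also idempotent, so

$$
e^{t(P-I)}=e^{-t}I+(1-e^{-t})P. \tag{7}
$$

Apply a product of ordinary matrices to the point mass $\delta_{q_0}$. Before the first $P_{\rm end}$, the distribution is one that the automaton can produce, placed entirely on $A$ or entirely on $A'$. After the first $P_{\rm end}$ it no longer changes. Conversely, every run of the automaton is realized in this way.

By (7), a product of ordinary exponentials is a convex combination of products of ordinary matrices, and can approximate any one of them. Hence the supremum of the probability of moving from $q_0$ to $0$ by ordinary switching equals the value $\nu$ of the automaton. We show that the target can be prepared if and only if $\nu=1$.

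*Suppose $\nu=1$.* At stage $n$, apply $\mathcal L[P_*]$ for time $1/n$. Then apply a finite ordinary sequence that moves $q_0$ to $0$ with probability at least $1-1/n$. This defines a switching law, since $\sum_n1/n=\infty$.

Let $w_n$ be the population outside $0$ after stage $n$. The first part of the stage multiplies the existing populations outside $0$ by $e^{-1/n}$, and adds at most $1-e^{-1/n}$ at $q_0$. Therefore

$$
w_n\le e^{-1/n}w_{n-1}+(1-e^{-1/n})\frac1n .
$$

For $n\ge n_0$ this gives $w_n-1/n_0\le e^{-1/n}(w_{n-1}-1/n_0)$. So $\limsup w_n\le1/n_0$ for every $n_0$, and $w_n\to0$. During stage $n$, the population outside $0$ is at most $w_{n-1}+1/n$. The target is thus prepared.

*Suppose $\nu<1$,* and that some switching law prepares the target. Let $\chi(t)$ equal $1$ when $\mathcal L[P_*]$ is active and $0$ otherwise, and put $\theta(t)=\int_0^t\chi$. The vector $y$ of populations outside $0$ obeys

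$$
\dot y=D(t)y-\chi y+\chi\,p_0\,\delta_{q_0}.
$$

Here $D(t)$ is the corresponding block of the active ordinary matrix $P-I$, and $D(t)=0$ when $\chi(t)=1$.

The propagator of $D$ is nonnegative and fixes $\delta_z$. Over any time interval, it retains at least mass $1-\nu$ from $\delta_{q_0}$. For the initial state $z$, variation of constants therefore gives

$$
1-p_0(t)\ge e^{-\theta(t)}+(1-\nu)\int_0^t\chi(u)\,e^{\theta(u)-\theta(t)}p_0(u)\,du .
$$

Since $p_0\to1$, the first term forces $\theta\to\infty$. The weight $\chi(u)e^{\theta(u)-\theta(t)}$ then has total integral $1-e^{-\theta(t)}\to1$, while its integral over any fixed bounded interval tends to zero. So the right side tends to $1-\nu>0$, a contradiction. ∎

## VI. EXAMPLES

### A. No stabilizing combination, and a lower bound on the period

This example uses the mechanism by which polarization modulation destabilizes atomic dark states [16]. Let $k\ge2$ and $\mathcal H=\mathbb C|0\rangle\oplus(\mathbb C^3)^{\oplus k}$, so that $N=3k+1$. With the spin-one matrices $S_x$ and $S_y$, let $\mathcal L_1$ and $\mathcal L_2$ be purely Hamiltonian, with

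$$
H_1=0\oplus\bigoplus_{l=1}^k lS_x,\qquad H_2=0\oplus\bigoplus_{l=1}^k lS_y .
$$

Let $\mathcal L_3$ have no Hamiltonian and the single noise operator $|0\rangle\langle v|$, where $v\perp|0\rangle$ has a nonzero component in each of the $k$ blocks. All three generators fix $\bar\rho=|0\rangle\langle0|$.

**Proposition 4.** *No convex combination of these generators stabilizes $\bar\rho$, but almost every $(N-1)$-round cyclic law does. Every stabilizing periodic switching law activates $\mathcal L_3$ at least $(N-1)/3$ times per period.*

**Proof.** Each block of $\alpha_1H_1+\alpha_2H_2$ has a nonzero kernel. Since $k\ge2$, the sum of these kernels contains a unit vector orthogonal to $v$. This vector gives a second steady state of $\mathcal L_\alpha$.

Next we check (C1). The algebra generated by $H_1$ and $H_2$ contains the spectral projector of $H_1$ at the eigenvalue $l$, which is nonzero and supported in block $l$. Since $S_x$ and $S_y$ generate all $3\times3$ matrices, the algebra contains every operator on each block. Applied to $v$, it therefore gives all of $|0\rangle^\perp$.

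A common invariant subspace $V\subseteq|0\rangle^\perp$ must be orthogonal to $v$, because of the noise operator. As $H_1$ and $H_2$ are Hermitian, $V$ is then orthogonal to all of $|0\rangle^\perp$. So $V=0$, and Theorem 1 applies.

Finally, consider a period with fewer than $k$ activations of $\mathcal L_3$. The product of the unitaries from its Hamiltonian intervals is a spin-one rotation in each block. It thus fixes pointwise a subspace of $|0\rangle^\perp$ of dimension at least $k$. Let $u_i$ be the product of the unitaries that precede the $i$-th activation of $\mathcal L_3$. By counting dimensions, some fixed unit vector $\psi$ satisfies $\langle v|u_i|\psi\rangle=0$ for all $i$. This state is never affected by $\mathcal L_3$, and it returns to itself after each period. ∎

The linear number of rounds in Theorem 1 is therefore optimal up to a constant factor.

### B. Neither invariance nor a stabilizing combination

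In the same system, put $K=|0\rangle\langle v|+|v\rangle\langle0|$ and use the six generators $\mathcal L_j\pm i[K,\cdot\,]$. None of them fixes $\bar\rho$. A convex combination fixes $\bar\rho$ exactly when the terms in $K$ cancel, and the combinations obtained in this way are precisely those of $\mathcal L_1,\mathcal L_2,\mathcal L_3$. By Proposition 4 none is stabilizing, so both assumptions of [1] fail. Nevertheless (C0)–(C2) hold, and Theorem 2 gives exponential preparation.

## VII. DISCUSSION AND PERSPECTIVE

Exponential open-loop preparation of a state is decided by the convex combinations that fix it, taken together as a family. Since Theorem 2 covers measurable controls, it applies to every control-affine Lindblad equation whose inputs range over a polytope, including a fixed dissipator with box-constrained Hamiltonian controls. One takes the generators at the vertices as the $\mathcal L_j$.

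We have not optimized the exponent $\lambda$, so the state-based methods of [1] remain relevant for accelerating convergence. For subspaces, our characterization assumes invariance under every generator. Without it, a trajectory may approach a moving part of the target subspace, and a different argument appears to be needed. The optimal joint dependence of the period length on $m$ and $N$ also remains open.

## APPENDIX: Checking the criterion in polynomial time

Condition (C0) is a linear feasibility problem. The set $J$ is found by maximizing each $\alpha_j$ over $F$. Gaussian elimination gives a rational basis of $U$ from (2), and also the rational projector $\Pi$. By linearity, only $\beta$ in this basis need be considered.

By taking orthogonal complements, (C1) holds exactly when $\mathcal H$ is the smallest subspace that contains $\mathcal H_S$ and is invariant under all $L_{jk}^\dagger$ with $j\in J$ and all $G_\beta^\dagger$. Start from a basis of $\mathcal H_S$, apply these operators repeatedly, and keep each linearly independent image. At most $N-d$ vectors are added.

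For (C2), compute in the same way the smallest linear space that contains $\Pi L_{jk}\Pi$ and $\Pi L_{jk}^\dagger\Pi$ for $j\in J$ and is closed under the commutators $[\Pi H_\beta\Pi,\cdot\,]$. Then compute the algebra generated by this space and $\Pi$, by repeated left multiplication with a basis of the space. This algebra is closed under adjoints, and by the Leibniz rule under the commutators. It therefore equals $\mathfrak A$, and (C2) holds exactly when its dimension is $d^2$.

Every retained basis element is a product of at most $d^2$ nested commutators, each of depth at most $d^2$. Likewise, every vector retained for (C1) arises from at most $N$ matrix multiplications. All numbers thus have polynomial bit length. ∎
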